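# Order-Optimal Coded Caching for Two-Dimensional Multi-Access Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional (2D) multi-access coded caching (MACC) model of Zhang, Wan, Cheng and Caire. Here $K_1\times K_2$ users each read an $L\times L$ window of a cyclic grid of cache-nodes, and each cache-node holds $M$ units of a library of $N\ge K_1K_2$ files. We determine the optimal load within an absolute constant factor at every memory size whenever $\max\{K_1,K_2\}\ge 2L$. There is no divisibility condition and no restriction on the placement. Two new schemes with coded placement give this result. A *pool scheme* attains the coded caching gain $K_1K_2M/N$ on the whole memory range. An *exchange scheme* attains a gain proportional to the number of users when the memory is large. In that regime it improves the known grouping and hybrid schemes by factors of order $L^2$ and $L\min\{K_1,K_2\}$, respectively. On smaller grids the characterization holds outside one explicit memory interval, and we show that for linear schemes this exception cannot be removed.

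**Index Terms.** Coded caching, multi-access coded caching, two-dimensional network, coded placement, order optimality.

## I. Introduction

In the shared-link model of Maddah-Ali and Niesen (MN) [1], each of $K$ users owns a cache of $M$ files. With $t=KM/N$ an integer, the MN scheme has load $K(1-M/N)/(t+1)$. The factor $1-M/N$ is the local caching gain, and $t+1$ is the coded caching gain. For $N\ge K$ this load is optimal within a factor of 2 [2].

### A. One-Dimensional Multi-access Caching

Hachem *et al.* [3] introduced the model in which each user reads $L$ consecutive cache-nodes on a cycle. Their upper and lower bounds differ by a factor of order $L$. Later schemes and bounds appear in [4]–[7]. Recently, Wan, Wei, Cheng and Caire [8] achieved the load
$$\frac{(K-tL)(K-tL+t)}{K(t+1)},\qquad t\in\{0,1,\dots,\lfloor K/L\rfloor\},$$
and proved it optimal within a factor of 2 among uncoded placements.

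### B. Two-Dimensional Multi-access Caching

Zhang, Wan, Cheng and Caire [9] placed $K=K_1K_2$ users and $K$ cache-nodes on a torus, with $K_1\ge K_2$. Their grouping scheme has coded caching gain $t+1$, but it requires $L\mid K_1$ and $L\mid K_2$. Their main result, the hybrid scheme, needs no divisibility and has gain between $t$ and $t+1$. However, it stops at $t=\lfloor K_1/L\rfloor$, whereas the memory range extends to $t=K/L^2$. Converse bounds are left open in [9], and the multi-antenna extension [10] records the optimality of these schemes as unknown.

### C. Contribution and Paper Organization

- The pool scheme achieves the load $N/M-L^2$ at every memory size when $K_2\ge L$ (Theorem 2). It thus carries the gain $t$ from the range of the hybrid scheme to the whole range.
- The exchange scheme is better by an unbounded factor when the memory is large (Theorem 3).
- Our main result is that these schemes meet a cut-set bound within an absolute constant whenever $K_1\ge2L$ (Theorem 4). When $K_1<2L$, one memory interval is excluded, and there the cut-set bound can be far from the best linear scheme (Theorem 5).
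- We find the exact optimal load on the last memory segment (Proposition 1). For $L\ge2$ we also strictly lower every nontrivial corner point of the hybrid scheme (Proposition 2).

Several ingredients have precedents. MDS-coded placement is used for MACC in [3], [9], [11]. Shifting one coordinate of a packet index underlies the partition arrays of [12] and zigzag codes [13], and shifts of several coordinates occur in [14]. Compressing a sum by a linear map goes back to Körner and Marton [15]. Our new step is to shift the *positions of coded symbols*, so that only the boundary of one user's window changes.

Section II collects preliminaries, and Section III defines the model. Section IV states the results. Sections V–VII prove the main theorems, and Section VIII concludes. The remaining proofs are in the Appendices.

### Notations

We write $[n]=\{1,\dots,n\}$, and $\mathbf e_i$ is the $i$th unit vector. The relation $f\lesssim g$ means $f\le Cg$ for an absolute constant $C$, and $\Theta(\cdot)$ also refers to absolute constants. All codes are over a sufficiently large finite field $\mathbb F$. A *functional* is a linear map to $\mathbb F$. A user *knows a space of functionals on* a vector if it can compute their values at that vector.

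## II. Preliminary Results

### A. Known 2D Schemes

Let $K_2>L$ and $t=KM/N$. The schemes of [9] achieve the lower convex envelopes of $(M,R)=(0,K)$, $(N/L^2,0)$ and the following points.

- *Baseline:* $R=(K-tL^2)/(j+1)$ at $t=jK_2/L$, for $j\in[\lfloor K_1/L\rfloor]$.
- *Grouping,* when $L\mid K_1$ and $L\mid K_2$: $R=(K-tL^2)/(t+1)$, for $t\in[K/L^2]$.
- *Hybrid:* for $t\in[\lfloor K_1/L\rfloor]$,
$$R_{\rm hyb}(t)=L(K_2-L)+\frac{K_2(K_1-tL)}{t+1}.\tag{1}$$

A packet of the hybrid scheme has an outer index and an inner index $\mathbf f\in\mathbb Z_{K_2}^t$. The outer index fixes $t$ disjoint bands of $L$ user rows. In band $i$, the users in columns $f_i,\dots,f_i+L-1$ can retrieve the packet. Type I messages deliver it to the other users in the bands and contribute the first term of (1). Type II messages serve the users outside the bands, and they are decoded without the Type I messages.

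### B. Two Facts on Linear Codes

**Lemma 1.** Any finite family of functionals on $\mathbb F^F$ can be extended by any number of *generic* functionals with the following property. A set of old functionals of rank $\rho$, together with $m$ generic ones, has rank $\min\{F,\rho+m\}$.

*Proof.* Choose each new functional outside all proper subspaces spanned by earlier ones. ∎

Starting from the empty family gives an *MDS family*, in which any $F$ members are independent.

**Lemma 2.** Suppose each of finitely many receivers knows $S\in\mathbb F^F$ modulo a subspace of dimension at most $m$. Then there is a linear map $\pi:\mathbb F^F\to\mathbb F^m$ such that every receiver recovers $S$ from $\pi S$.

*Proof.* It suffices that $\pi$ be injective on each of the subspaces. By the Schwartz–Zippel lemma, a uniformly random $\pi$ fails on a given one with probability at most $m/|\mathbb F|$. ∎

## III. System Model

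The server holds $N\ge K$ independent uniform files $W_1,\dots,W_N$ of $B$ symbols each. Users and cache-nodes are indexed by $\mathbb Z_{K_1}\times\mathbb Z_{K_2}$. User $(u,v)$ reads the cache-nodes in $I_u\times J_v$, where
$$I_u=\{u,\dots,u+L-1\}\subseteq\mathbb Z_{K_1},\qquad J_v=\{v,\dots,v+L-1\}\subseteq\mathbb Z_{K_2}.$$
This is the model of [9] after a relabelling of the users.

- **Placement phase.** Each cache-node stores an arbitrary function of the library, of at most $MB$ symbols.
- **Delivery phase.** User $k$ requests $W_{d_k}$. The server broadcasts at most $RB$ symbols, from which every user must recover its file with the help of its cache-nodes.

Let $R^*$ be the infimum of the achievable worst-case loads $R$, over all $B$ and all alphabets. We assume $K_1>L$, since otherwise every user reads every cache-node. Put
$$\mu=\frac MN,\qquad L_2=\min\{L,K_2\},\qquad r=LL_2,\qquad \kappa=\min\{L,K_1-L\},\qquad w=K_2-L.$$
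Each user reads $r$ cache-nodes. For $0<\mu\le1/r$, define $x\ge0$ and $\epsilon$ by
$$\mu=\frac1{L_2(L+x)},\qquad \epsilon=1-r\mu=\frac{x}{L+x}.$$
Thus $\epsilon$ is the fraction of the library that does not fit in a window, and $x$ is the number of extra rows the window would need to hold it.

The function $R^*(\mu)$ is nonincreasing, and it is convex by memory sharing. An MDS placement gives $R^*(1/r)=0$, and $R^*(0)\le K$. Hence
$$R^*\le K\epsilon.\tag2$$

## IV. Main Results

### A. Bounds and Proposed Schemes

We begin with a cut-set bound. The sliding-window argument is standard [3], [7], and we apply it to rectangles of users.

**Theorem 1 (Cut-set bound).**
$$R^*\ge\Phi:=\max_{s_1\in[K_1],\,s_2\in[K_2]}s_1s_2\Big(1-\mu\min\{K_1,L+s_1-1\}\min\{K_2,L+s_2-1\}\Big).$$

*Proof.* Take $s$ users who together read $c$ cache-nodes, with contents $Z$. Let them request a cyclic interval $\mathcal D$ of $s$ files. Decodability gives $RB\ge H(W_{\mathcal D}\mid Z)$. Each file lies in $s$ of the $N$ intervals. Summing over the intervals and using Shearer's inequality gives
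$$RB\ge\frac sN\,H(W_1,\dots,W_N\mid Z)\ge s(1-c\mu)B.\tag3$$
Now take an $s_1\times s_2$ rectangle of users. ∎

**Theorem 2 (Pool scheme).** For every $0<\mu\le 1/r$,
$$R^*\le\frac NM-r=\frac{K-tr}{t},\qquad t=K\mu .$$

**Theorem 3 (Exchange scheme).** Let $b$ and $y$ denote integers.

(a) If $K_2\le L$ and $1\le y\le\kappa$, then at $x=y$,
$$R^*\le \frac{12K_2y^2}{L+y}.$$

(b) If $1\le b\le w$ and $3b\le\kappa$, then at $x=b$,
$$R^*\le\frac{36\,b(2b-1)(6b-1)}{L+b}.$$

(c) If $w\ge1$, $y\ge0$ and $5w+y\le\kappa$, then at $x=w+y/2$,
$$R^*\le\frac{72\,w(5w+y)(2w+y)}{L}+6y^2.$$

(d) If $K_2>L$ and $x\le1/3$, then $R^*\le180\,\epsilon$.

Part (a) is essentially one-dimensional, and a bound of the same order follows from [8]. We include it because its proof is needed for (c).

**Theorem 4 (Order optimality).** There is an absolute constant $C$ such that $\Phi\le R^*\le C\Phi$ for all $K_1,K_2,L,M$ and $N\ge K$, except possibly when
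$$L<K_2\le K_1<2L\quad\text{and}\quad \kappa/6<x<4\kappa.\tag4$$
In particular, there is no exception when $K_1\ge2L$. When $K_2\ge2L$,
$$R^*=\Theta\left(\min\left\{K,\ Lx,\ \frac{x(1+x)^2}{L}\right\}\right),\qquad x=\frac{N}{LM}-L.\tag5$$

It is natural to expect that the exception (4) is an artifact of the proof. For linear schemes it is not. Call a scheme *linear* if its cache contents and broadcasts are linear functions of the library, with coding across files allowed.

**Theorem 5.** Let $K_1=K_2=L+1$ and $x=1$. Then $\Phi=1/(L+1)$, but every linear scheme has $R\ge 1/(8\sqrt{L+1})$.

The next two results concern the two ends of the memory range.

**Proposition 1.** If $K_2>L$ and $0\le\epsilon\le1/K$, then $R^*=1-L^2M/N$.

For $L=1$ this is in [1], and a one-dimensional analogue with $L=K-2$ is in [16].

**Proposition 2.** If $K_2>L$, then at $M=tN/K$ with $t\in[\lfloor K_1/L\rfloor]$,
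$$R^*\le R_{\rm hyb}(t)-L\min\left\{L-1,\frac{K_2-L}{2}\right\}.$$

**Remark 1 (Comparison).** Let $K_2>L$. The corner points of the baseline and hybrid schemes have gain at most $\lfloor K_1/L\rfloor+1$. At every memory size their loads are therefore at least
$$\frac{K\epsilon}{\lfloor K_1/L\rfloor+1}\ge\frac{LK_2\,\epsilon}{2}.$$
Similarly, the load of the grouping scheme is at least $L^2\epsilon$. The baseline serves the $K_2$ user columns separately, so it costs at least $K_2\epsilon$ with any 1D scheme, including that of [8]. We obtain the following improvements.

- Theorem 2 is strictly below the baseline and hybrid schemes for $\lfloor K_1/L\rfloor+1<t<K/L^2$.
- For $0<x\le1/3$, Theorem 3 improves the hybrid scheme by a factor of at least $LK_2/360$, and the grouping scheme by a factor of at least $L^2/180$.
- For $L\ge2$, Proposition 2 strictly lowers the hybrid tradeoff on all of $0<M<N/L^2$.

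For instance, take the system $(K_1,K_2,L,N)=(11,9,2,99)$ plotted in [9]. At $M=12$ the hybrid load is about $10.0$, while Theorem 2 gives $4.25$.

### B. Example of the Pool Scheme

Let $K_1=K_2=5$, $L=2$ and $\mu=1/5$. Split each file into vectors $W_{n,\mathbf f}\in\mathbb F^5$, with $\mathbf f\in\mathbb Z_2^{25}$. Give cache-node $k$ two functionals $\phi_{k,0},\phi_{k,1}$ from an MDS family of size 50, and let it store $\phi_{k,f_k}(W_{n,\mathbf f})$. Each user then has four of the five symbols it needs for each vector.

For each $\mathbf f$, the server sends $\sum_jW_{d_j,\mathbf f+\mathbf e_j}$. User $k$ applies $\phi_{k,f_k}$ and cancels every term $j\ne k$ using cache-node $k$. What remains is a fifth symbol of $W_{d_k,\mathbf f+\mathbf e_k}$. The load is 1, whereas the schemes of [9] need at least $5/3$.

## V. Proof of Theorem 2

We use only that user $k$ reads $r$ cache-nodes, one of which is cache-node $k$. By monotonicity we may assume $\mu=a/F$ with integers $a\ge1$ and $F>ra$. Put $q=F-ra+1$.

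Give cache-node $k$ the *slots* $(k,i)$, $i\in[a]$. Give each slot $\lambda$ a *pool* of $q$ functionals $\phi_{\lambda,c}$, $c\in\mathbb Z_q$, on $\mathbb F^F$. All $Kaq$ functionals are taken from one MDS family.

- **Placement phase.** Split file $n$ into vectors $W_{n,\mathbf f,i}\in\mathbb F^F$, where $i\in[a]$ and $\mathbf f\in\mathbb Z_q^{Ka}$ has one coordinate per slot. Slot $\lambda$ stores $\phi_{\lambda,f_\lambda}(W_{n,\mathbf f,i})$ for all $n,\mathbf f,i$. The memory ratio is $a/F$.

- **Delivery phase.** For every $\mathbf f$ and every nonzero $\delta\in\mathbb Z_q$, send
$$X_{\mathbf f,\delta}=\sum_k\sum_{i\in[a]}W_{d_k,\ \mathbf f+\delta\mathbf e_{(k,i)},\ i}.$$
The load is $(q-1)/a=1/\mu-r$.

- **Decodability.** Let $\lambda=(k,i)$. User $k$ applies $\phi_{\lambda,f_\lambda}$ to $X_{\mathbf f,\delta}$. Every summand other than the one indexed by $(k,i)$ has $\lambda$-coordinate $f_\lambda$, so its value is stored in slot $\lambda$ and can be cancelled. The user obtains $\phi_{\lambda,f_\lambda}(W_{d_k,\mathbf f+\delta\mathbf e_\lambda,i})$. As $\mathbf f$ and $\delta$ vary, it learns on each vector $W_{d_k,\mathbf f',i}$ the $q-1$ functionals of pool $\lambda$ that are not cached. Together with its $ra$ cached symbols, these are $F$ distinct members of the MDS family, and they determine the vector. ∎

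## VI. Proof of Theorem 3

We describe one placement and two kinds of delivery rounds, and then choose the code.

### A. Caching Strategy

Attach to each label $(i,j)\in\mathbb Z_{K_1}\times\mathbb Z_{K_2}$ a set $\Psi_{i,j}$ of $a$ functionals on $\mathbb F^F$. Write
$$A(I,J)=\operatorname{span}\bigcup_{i\in I,\ j\in J}\Psi_{i,j}.$$
Split file $n$ into vectors $W_{n,\sigma,\tau}\in\mathbb F^F$, one for each pair of permutations $\sigma$ of $\mathbb Z_{K_1}$ and $\tau$ of $\mathbb Z_{K_2}$. Cache-node $(i,j)$ stores the values of $\Psi_{\sigma(i),\tau(j)}$ at $W_{n,\sigma,\tau}$, for all $n,\sigma,\tau$.

Then $\mu=a/F$, and user $(u,v)$ knows $A(\sigma I_u,\tau J_v)$ on every $W_{n,\sigma,\tau}$.

### B. Moving One Window at a Time

**Lemma 3.** Let $1\le b\le\min\{L,P-L\}$, and let $I_u=\{u,\dots,u+L-1\}\subset\mathbb Z_P$. There are permutations $g_u$ of $\mathbb Z_P$, and a partition of $\mathbb Z_P$ into at most $6b-3$ classes, such that

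1. $|g_uI_u\cap I_u|=L-b$ for every $u$;
2. $g_uI_{u'}=I_{u'}$ whenever $u\ne u'$ lie in the same class.

*Proof.* Let $g_u$ exchange $u+i$ with $u-1-i$ for $0\le i<b$. The points $u+i$ lie in $I_u$ and the points $u-1-i$ do not, which gives the first property.

Say that $u\ne u'$ *conflict* if $u'-u$ is congruent to $\delta$, $\delta+L$ or $\delta-L$ for some $|\delta|<b$. This relation is symmetric, and each $u$ has at most $3(2b-1)-1$ conflicts. Greedy colouring gives at most $6b-3$ conflict-free classes.

The window $I_{u'}$ separates neighbouring points $c-1$ and $c$ only if $c=u'$ or $c=u'+L$. If $u$ and $u'$ do not conflict, neither value of $c$ is within distance less than $b$ of $u$. So $I_{u'}$ either contains or avoids the arc $\{u-b,\dots,u+b-1\}$, and $g_u$ preserves it. ∎

### C. Delivery Strategy

The next lemma is the key step. A user whose window is moved in both directions can cancel users whose windows are moved in only one direction.

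**Lemma 4 (Corner rounds).** Let $1\le b_1\le\kappa$ and $1\le b_2\le\min\{L,w\}$. Assume that

(i) $A(I,J)$ has codimension at most $e$ whenever $|I|=|J|=L$;

(ii) $A(I,J)$ contains all functionals whenever $|I|=L+b_1$ and $|J|=L-b_2$.

Then there is a delivery of load at most $(6b_1-3)(6b_2-3)\cdot4e/F$ with the following effect. On each requested vector $W_{d_{u,v},\sigma,\tau}$, user $(u,v)$ knows $A(\sigma I_u,J)$ for some $J\supset\tau J_v$ with $|J|=L+b_2$.

*Proof.* Apply Lemma 3 to the rows with parameter $b_1$, obtaining permutations $g_u$. Apply it to the columns with parameter $b_2$, obtaining permutations $h_v$. For each row class $\mathcal R$, each column class $\mathcal C$ and each $(\sigma,\tau)$, form
$$S=\sum_{u\in\mathcal R}\sum_{v\in\mathcal C}W_{d_{u,v},\ \sigma g_u,\ \tau h_v}.$$
Fix $(u,v)\in\mathcal R\times\mathcal C$ and put
$$I^0=\sigma I_u,\qquad I^1=\sigma g_uI_u,\qquad J^0=\tau J_v,\qquad J^1=\tau h_vJ_v.$$
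By Lemma 3, user $(u,v)$ knows the following space on the summand indexed by $(u',v')$.

| | $v'\ne v$ | $v'=v$ |
|---|---|---|
| $u'\ne u$ | $A(I^0,J^0)$ | $A(I^0,J^1)$ |
| $u'=u$ | $A(I^1,J^0)$ | $A(I^1,J^1)$ |

Only four spaces occur, however many summands there are. By (i), the user therefore knows $S$ modulo a subspace of dimension at most $4e$. By Lemma 2, a message of $4e$ symbols lets all users in $\mathcal R\times\mathcal C$ recover $S$. Summing over the pairs of classes gives the stated load.

Let $W$ be the user's own summand, and take any $\zeta\in A(I^1,J^0)$. We have $|I^0\cup I^1|=L+b_1$ and $|J^0\cap J^1|=L-b_2$. By (ii) we can write
$$\zeta=\xi+\eta,\qquad \xi\in A(I^0,J^0\cap J^1),\qquad \eta\in A(I^1,J^0\cap J^1).$$
The functional $\xi$ lies in $A(I^0,J^0)$ and in $A(I^0,J^1)$. It also lies in $A(I^1,J^0)$, because $\xi=\zeta-\eta$. So the user knows $\xi$ on every other summand, and it extracts $\xi(W)$ from $\xi(S)$. It also knows $\eta(W)$, because $\eta\in A(I^1,J^1)$. Hence it obtains $\zeta(W)$.

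The user now knows $A(I^1,J^0\cup J^1)$ on $W$, and $|J^0\cup J^1|=L+b_2$. Finally, $(\sigma g_u,\tau h_v)$ runs over all pairs of permutations as $(\sigma,\tau)$ does. ∎

Say that the code has a *local layer of excess $y$* if the following holds. Each column label $j$ owns a block of $L+y$ coordinates of $\mathbb F^F$, and these blocks are disjoint. Each $\Psi_{i,j}$ contains a functional $\ell_{i,j}$ of block $j$. For fixed $j$, the $\ell_{i,j}$ form an MDS family on that block.

**Lemma 5 (Row rounds).** Suppose the code has a local layer of excess $y$, with $1\le y\le\kappa$. Then there is a delivery of load at most $12K_2L_2y^2/F$ after which user $(u,v)$ knows all blocks $j\in\tau J_v$ of each $W_{d_{u,v},\sigma,\tau}$.

*Proof.* Apply Lemma 3 to the rows with parameter $y$. For each user column $v$, each class $\mathcal R$, each $(\sigma,\tau)$ and each $j\in\tau J_v$, let $S$ be block $j$ of
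$$\sum_{u\in\mathcal R}W_{d_{u,v},\ \sigma g_u,\ \tau}.$$
User $(u,v)$ with $u\in\mathcal R$ knows $\ell_{i,j}$ on its own summand for $i\in I^1=\sigma g_uI_u$. On all other summands it knows $\ell_{i,j}$ for $i\in I^0=\sigma I_u$. It thus knows $S$ modulo a subspace of dimension at most $2y$, and by Lemma 2 it recovers $S$ from $2y$ symbols.

By cancellation, the user learns $\ell_{i,j}$ on its own summand for $i\in I^0$. Since $|I^0\cup I^1|=L+y$, this determines the block. The load is at most $K_2(6y-3)L_2\cdot2y/F$. ∎

### D. Choice of the Code

*Part (a).* Take $a=1$ and $F=K_2(L+y)$, and use only a local layer of excess $y$. Then $x=y$. Every $J_v$ contains all columns, so Lemma 5 completes the delivery with the stated load.

*Part (b).* Take $a=1$ and $F=L(L+b)$, and let the $K$ functionals form an MDS family. Then $x=b$. Apply Lemma 4 with $b_1=3b$, $b_2=b$ and $e=Lb$. Condition (i) is clear. Condition (ii) holds because
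$$(L+3b)(L-b)=F+b(L-3b)\ge F.$$
Each user ends with $L(L+b)=F$ members of the MDS family on each requested vector, so it decodes. The load is at most $(18b-3)(6b-3)\cdot4b/(L+b)$.

*Part (c).* Take $a=2$ and $F=L(2K_2+y)$, so that $x=w+y/2$. Since $y\le L$, we have $K_2(L+y)\le F$, so there is room for a local layer of excess $y$. Let the second functional of each $\Psi_{i,j}$ be generic, as in Lemma 1.

Apply Lemma 4 with $b_1=5w+y$ and $b_2=w$. A window has rank $2L^2$, so (i) holds with $e=L(2w+y)$. For (ii), the local functionals have rank $(L+y)(L-w)$, and there are $(L+b_1)(L-w)$ generic ones. Since $5w\le L$, the total is
$$(2L+5w+2y)(L-w)=F+w(L-5w)+y(L-2w)\ge F.$$

After the corner rounds, each user knows $L$ full rows of labels on each requested vector. These comprise local functionals of rank $LK_2$ and $LK_2$ generic functionals. If $y\ge1$, the row rounds raise the local rank by $yL$. The total rank is then $F$, so the user decodes. The two kinds of rounds cost at most
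$$36\,b_1w\cdot\frac{4(2w+y)}{2K_2+y}\le\frac{72\,w(5w+y)(2w+y)}{L}\qquad\text{and}\qquad\frac{12K_2y^2}{2K_2+y}\le6y^2.$$

*Part (d).* Split each cache-node into a $3\times3$ array of equal smaller nodes. User $(u,v)$ then reads exactly the window of user $(3u,3v)$ in the $(3K_1,3K_2,3L)$ system, and $\epsilon$ is unchanged. Give the additional users arbitrary demands, which is allowed because our schemes do not use $N\ge K$.

Part (b) with $b=1$ applies to the larger system. It gives the load $180\epsilon$ at $\epsilon=1/(3L+1)$, which is the point $x=1/3$ of the original system. Memory sharing with the zero-load point covers $x\le1/3$. ∎

## VII. Proof of Theorem 4

The case $x=0$ is trivial, so let $x>0$.

### A. Consequences of the Cut-set Bound

Take $s_1=\lceil\epsilon L/3\rceil$ and $s_2=\lceil\epsilon L_2/3\rceil$. These users read at most $(1+\epsilon/3)^2r$ cache-nodes, and $(1+\epsilon/3)^2(1-\epsilon)\le1-\epsilon/3$. Hence
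$$\Phi\ge\frac\epsilon3\left\lceil\frac{\epsilon L}3\right\rceil\left\lceil\frac{\epsilon L_2}3\right\rceil.\tag6$$
If $x\le L$, then $\epsilon\ge x/(2L)$. So (6) gives
$$\Phi\gtrsim \frac{x(1+x)^2}{L}\qquad\text{when }K_2>L\text{ and }x\le L.\tag7$$

Next put $z=1/(K_2\mu)-L$. If $0<z\le L$, the choice $s_1=\lceil z/2\rceil$, $s_2=K_2$ gives
$$\Phi\ge K_2\left\lceil\frac z2\right\rceil\frac{z}{2(L+z)}\gtrsim\frac{K_2\,z(1+z)}{L}.\tag8$$

Taking all the users gives
$$\Phi\ge K(1-K\mu).\tag9$$

Finally, we claim that
$$\Phi\gtrsim\min\{K,1/\mu\}\qquad\text{when }x\ge L/6.\tag{10}$$
Here $\epsilon\ge1/7$. If $r\mu\ge1/8$, then (6) gives $\Phi\gtrsim r\ge1/(8\mu)$. Otherwise, move from $(s_1,s_2)=(L,L_2)$ towards $(K_1,K_2)$ by unit steps. Each step at most doubles $s_1s_2$, so some pair satisfies
$$\tfrac12\min\{K,1/(8\mu)\}\le s_1s_2\le1/(8\mu).$$
These users read at most $4s_1s_2$ cache-nodes. Thus $\Phi\ge s_1s_2/2$, which proves (10).

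### B. Matching the Schemes

**Case 1: $x\ge L/6$.** Theorem 2 and (2) give $R^*\le\min\{K,1/\mu\}$, which matches (10).

In the remaining cases, $x<L/6$.

**Case 2: $K_2\le L$.** Here $z=x$.

- If $1\le x\le\kappa$, Theorem 3(a) with $y=\lceil x\rceil$ gives $R^*\lesssim K_2x^2/L$. This matches (8).
- If $x<1$, share memory between $y=1$ and the zero-load point. This gives $R^*\le12K_2\epsilon\le12K_2x/L$, which again matches (8).
- If $x>\kappa$, then $\kappa=K_1-L$ and $\mu<1/K$. The point $\mu=1/K$ has $x=\kappa$ and was treated above. Share memory between it and $(0,K)$. By (9) and the monotonicity of $\Phi$,
$$R^*(\mu)\le R^*(1/K)+K(1-K\mu)\lesssim\Phi(\mu).$$

**Case 3: $K_2>L$ and $x\le\kappa/6$.** If $x\le1/3$, Theorem 3(d) matches (7). So assume $x>1/3$, which forces $\kappa\ge3$.

Suppose first that $x\le w$. Then $b=\lceil x\rceil$ satisfies $b\le w$, $b\le3x$ and $3b\le\max\{3,6x\}\le\kappa$. Theorem 3(b) gives $R^*\lesssim x^3/L$, which matches (7).

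Suppose now that $x>w\ge1$, and put $y_0=2(x-w)$. Every integer $0\le y\le\lceil y_0\rceil$ satisfies
$$5w+y\le3w+2x+1\le6x\le\kappa.$$
So Theorem 3(c) applies to these $y$, and its first term is $\lesssim x^3/L$. If $y_0\ge1$, take $y=\lceil y_0\rceil\le2y_0$. If $y_0<1$, share memory between $y=0$ and $y=1$. The weight of the point $y=1$ is then
$$y_0\,\frac{K_2+1/2}{K_2+y_0/2}\le2y_0.$$
In both cases,
$$R^*\lesssim \frac{x^3}{L}+y_0(1+y_0).$$
The first term is $\lesssim\Phi$ by (7). Since $L<K_2\le2L$, we have $z=Ly_0/(2K_2)\in[y_0/4,L]$. So the second term is $\lesssim\Phi$ by (8).

**Case 4: $K_2>L$ and $x>\kappa/6$.** Since $x<L/6$, we have $\kappa=K_1-L<L$. As (4) is excluded, $x\ge4\kappa$. Also $K\le(L+\kappa)^2\le L(L+3\kappa)$, so
$$1-K\mu\ge\frac{x-3\kappa}{L+x}\ge\frac\epsilon4.$$
Now (2) and (9) give $R^*\le4\Phi$.

It remains to prove (5). Let $K_2\ge2L$, so that $\kappa=L\le w$. For $x<L/6$, Case 3 gives $R^*=\Theta(x(1+x)^2/L)$, and $x(1+x)^2/L\lesssim Lx\le K$. For $x\ge L/6$, Case 1 gives $R^*=\Theta(\min\{K,1/\mu\})$, and $1/\mu=\Theta(Lx)\lesssim x(1+x)^2/L$. ∎

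## VIII. Conclusion

We determined the optimal load of the 2D MACC system within an absolute constant at all memory sizes when $K_1\ge2L$, and outside the interval (4) on smaller grids. We did not optimize the constant, which is large, and the subpacketization of our two main schemes is at least exponential in the side of the grid.

Three questions remain open. We do not know the order of $R^*$ throughout (4), and Theorem 5 does not cover nonlinear schemes. We have not obtained the gain $t+1$, in place of $t$, for all $t$ without divisibility. The exact tradeoff is also open outside the range of Proposition 1.

## Appendix A: Proof of Theorem 5

Put $p=L+1$, so that $M=N/(p(p-1))$. Each user misses one row and one column of cache-nodes. One user contributes $1/p$ to $\Phi$. Any two users read at least $p(p-1)$ cache-nodes and contribute nothing. Hence $\Phi=1/p$.

Consider a linear scheme. By repeating it and padding with zeros, assume that each cache-node holds exactly $MB$ symbols. All dimensions below are divided by $B$. Let $\Omega$ be the space of libraries, of dimension $N$, and regard each $W_n$ as a projection on $\Omega$. Let $Z:\Omega\to\mathcal Z$ be the placement map, where $\dim\mathcal Z=p^2M$. Let $\mathcal P_i$ and $\mathcal Q_j$ be the subspaces of $\mathcal Z$ supported on row $i$ and on column $j$.

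Suppose that $R<1/(8\sqrt p)$, and put $s=\lceil\sqrt p\,\rceil$. Then $s\le p$ and $2sR\le1/2$.

*Step 1: invisible libraries.* Apply the first inequality of (3) to the $p$ users who miss row $i$. It shows that the kernel of $\Omega\to\mathcal Z/\mathcal P_i$ has dimension at most $RN/p$. Both spaces have dimension $N$, so $Z\Omega+\mathcal P_i$ has codimension at most $RN/p$ in $\mathcal Z$. The same holds for columns. Therefore
$$\mathcal Y=\bigcap_{i\in[s]}(Z\Omega+\mathcal P_i)\ \cap\ \bigcap_{j\in[s]}(Z\Omega+\mathcal Q_j)$$
has codimension at most $2sRN/p$.

Choose linear maps $\rho_i,\gamma_j:\mathcal Y\to\Omega$ with $Z\rho_i\mathbf y-\mathbf y\in\mathcal P_i$ and $Z\gamma_j\mathbf y-\mathbf y\in\mathcal Q_j$ for all $\mathbf y\in\mathcal Y$. Put $\Delta_{ij}=\rho_i-\gamma_j$. The user who misses row $i$ and column $j$ sees only zeros in its cache-nodes when the library is $\Delta_{ij}\mathbf y$.

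If $\Delta_{ij}\mathbf y=0$, then $\mathbf y\in Z\Omega+(\mathcal P_i\cap\mathcal Q_j)$, a space of dimension at most $N+M$. Hence
$$\operatorname{rank}\Delta_{ij}\ge p^2M-\frac{2sRN}{p}-N-M=\frac Np(1-2sR)\ge h:=\frac N{2p}.$$

*Step 2: choice of demands.* Choose the demands $d_{ij}$ of these $s^2$ users one at a time. Let $\theta$ be the joint rank of the maps $W_{d_{ij}}\Delta_{ij}$ chosen so far. For the next user, the $N$ maps $W_n\Delta_{ij}$ have joint rank at least $h$. So one of them increases $\theta$ by at least $(h-\theta)/N$. Since $s^2\le N$, at the end
$$\theta\ge h\left(1-(1-1/N)^{s^2}\right)\ge\frac{hs^2}{2N}=\frac{s^2}{4p}.$$

*Step 3: the broadcast.* Give the other users arbitrary demands, and let $X$ be the resulting broadcast map. If the $2s$ vectors $X\rho_i\mathbf y$ and $X\gamma_j\mathbf y$ all vanish, then $X\Delta_{ij}\mathbf y=0$ for all $i,j$. Decodability then forces $W_{d_{ij}}\Delta_{ij}\mathbf y=0$ for all $i,j$. Thus $\theta\le2sR$, and
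$$R\ge \frac s{8p}\ge\frac1{8\sqrt p},$$
a contradiction. ∎

## Appendix B: Proof of Proposition 1

Theorem 1 gives $R^*\ge\epsilon$. By convexity, it suffices to achieve $R=1/K$ at $\epsilon=1/K$.

Split each file into $K$ parts $W_{n,k}$ of $L^2$ symbols, one part for each user $k$. For each file, cache-node $c$ stores $K-1$ linear combinations of the parts $W_{n,j}$ for which user $j$ does not read $c$. The memory ratio is $(K-1)/(KL^2)$, as required.

For each file, user $k$ obtains a square system of $L^2(K-1)$ equations in the parts $j\ne k$. We check Hall's condition for its support. Let $D$ be a nonempty set of the user's cache-nodes, meeting $\alpha$ rows and $\beta$ columns. Let $n_D$ be the number of users who read all of $D$.

On a cycle of length greater than $L$, at most $L-\alpha+1$ windows contain $\alpha$ given points. Therefore
$$n_D\le(L-\alpha+1)(L-\beta+1)\le L^2+1-\alpha\beta\le L^2+1-|D|.$$
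The $(K-1)|D|$ equations from $D$ involve $L^2(K-n_D)$ unknowns, and
$$L^2(K-n_D)-(K-1)|D|\ge(K-1-L^2)(L^2-|D|)\ge0.$$
So the support contains a perfect matching, and the determinant is a nonzero polynomial in the coefficients. Over a large field, all $K$ determinants can be made nonzero simultaneously.

User $k$ then knows $W_{n,j}$ for every $n$ and every $j\ne k$. The single message $\sum_kW_{d_k,k}$, of load $1/K$, completes the delivery. ∎

## Appendix C: Proof of Proposition 2

We keep the placement and the Type II messages of the hybrid scheme. In the Type I messages we pair users at the two ends of a window, a device familiar from 1D schemes such as [4], [6].

Fix an outer index and $m\in[L]$, and consider the $m$th user row of each band. Say that packet $\mathbf f$ has *offset* $v-f_i \bmod K_2$ for the user in column $v$ of band $i$. That user needs the offsets $L,\dots,K_2-1$.

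To deliver a single offset $o$, send for each $\mathbf f$ the sum over $i\in[t]$ of packet $\mathbf f-o\,\mathbf e_i$ requested by the user in column $f_i$ of band $i$. Over all outer indices and all $m$, this has load $L$. Treating every offset in this way gives the term $L(K_2-L)$ of (1).

Now let $1\le\delta\le\min\{L-1,\lceil(K_2-L)/2\rceil\}$. For each $\mathbf f$, send instead the sum over $i\in[t]$ of the following two packets:

- packet $\mathbf f+\delta\mathbf e_i$ requested by the user in column $f_i$ of band $i$;
- packet $\mathbf f-(L-1)\mathbf e_i$ requested by the user in column $f_i+\delta$ of band $i$.

Each of these two users can retrieve the other's packet. Both can retrieve the packets from the other bands, whose $i$th coordinate is $f_i$. So the offsets $K_2-\delta$ and $L-1+\delta$ are delivered together at load $L$, which saves $L$.

The two offsets coincide only when $\delta=(K_2-L+1)/2$. In that case, use the first halves of the packets in the first role and the second halves in the second role, which saves $L/2$. Different values of $\delta$ deliver different offsets, so the total saving is $L\min\{L-1,(K_2-L)/2\}$. ∎

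## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

[2] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, vol. 65, no. 1, 2019.

[3] J. Hachem, N. Karamchandani, and S. N. Diggavi, "Coded caching for multi-level popularity and access," *IEEE Trans. Inf. Theory*, vol. 63, no. 5, 2017.

[4] K. S. Reddy and N. Karamchandani, "Rate-memory trade-off for multi-access coded caching with uncoded placement," *IEEE Trans. Commun.*, vol. 68, no. 6, 2020.

[5] M. Cheng, K. Wan, D. Liang, M. Zhang, and G. Caire, "A novel transformation approach of shared-link coded caching schemes for multiaccess networks," *IEEE Trans. Commun.*, vol. 69, no. 11, 2021.

[6] J. Wang, M. Cheng, and Y. Wu, "Multi-access coded caching with optimal rate and linear subpacketization under PDA and consecutive cyclic placement," arXiv:2209.02987.

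[7] K. K. K. Namboodiri and B. S. Rajan, "An improved lower bound for multi-access coded caching," arXiv:2201.09127.

[8] K. Wan, H. Wei, M. Cheng, and G. Caire, "The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching," arXiv:2611.21006.

[9] M. Zhang, K. Wan, M. Cheng, and G. Caire, "Coded caching for two-dimensional multi-access networks," arXiv:2201.11465.

[10] K. K. K. Namboodiri, E. Peter, and B. S. Rajan, "Two-dimensional multi-access coded caching with multiple transmit antennas," arXiv:2405.02683.

[11] K. K. K. Namboodiri and B. S. Rajan, "Combinatorial multi-access coded caching: Improved rate-memory trade-off with coded placement," arXiv:2212.12686.

[12] Q. Yan, M. Cheng, X. Tang, and Q. Chen, "On the placement delivery array design for centralized coded caching scheme," *IEEE Trans. Inf. Theory*, vol. 63, no. 9, 2017.

[13] I. Tamo, Z. Wang, and J. Bruck, "Zigzag codes: MDS array codes with optimal rebuilding," *IEEE Trans. Inf. Theory*, vol. 59, no. 3, 2013.

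[14] D. Katyal, P. N. Muralidhar, and B. S. Rajan, "Multi-access coded caching schemes from cross resolvable designs," *IEEE Trans. Commun.*, vol. 69, no. 5, 2021.

[15] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, no. 2, 1979.

[16] K. P. Vijith Kumar *et al.*, "The optimal rate memory tradeoff in multi-access coded caching: Large cache size," 2023.
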